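\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-Pseudo-Arithmetic Reflection Groups\\ in Dimensions Four, Five and Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

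\begin{document}

\maketitle

\begin{abstract}
Kolpakov found three noncompact hyperbolic Coxeter \(4\)-polytopes of finite
volume whose reflection groups are not pseudo-arithmetic.  We construct
infinitely many commensurability classes of such polytopes in each of the
dimensions \(4\), \(5\) and \(6\).  Their adjoint trace fields are quartic.
In dimensions four and five the field has a complex place, and in dimension
six it is totally real and cyclic.  In dimensions four and five we also
obtain examples with trace field \(\Q(\sqrt2)\), of the least possible degree.
The polytopes are glued from truncated simplices, and six is the largest
dimension in which such a gluing can fail to be pseudo-arithmetic.

We further show that every multiquadratic extension of \(\Q(\sqrt2)\) or
\(\Q(\sqrt5)\) that is real but not totally real is the trace field of a
cusped hyperbolic \(4\)-manifold and of a cusped hyperbolic \(5\)-manifold.
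\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{The problem and the results}

Emery and Mila showed that hyperbolic manifolds glued from arithmetic pieces
share an algebraic property, which they called
\emph{pseudo-arithmeticity}.  They asked whether all lattices in
\(\PO(n,1)\), \(n>3\), have this property, and whether all of them at least
have a totally real adjoint trace field
\cite[Questions~1.8 and~1.10]{EmeryMila}.  Kolpakov \cite{Kolpakov} answered
both questions negatively for \(n=4\).  He exhibited three noncompact Coxeter
\(4\)-polytopes of finite volume whose trace fields have a complex place.

We extend this to infinite families and to two further dimensions.  We also
show that a reflection group can fail to be pseudo-arithmetic while its trace
field is totally real.  Put
\[
 K_4=\Q\Bigl(\sqrt{1+\sqrt2}\Bigr),\qquad
 K_5=\Q\Bigl(\sqrt{5+4\sqrt2}\Bigr),\qquad
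 K_6=\Q\Bigl(\sqrt{2+\sqrt2}\Bigr).
\]
The first two fields have a complex place, and the third is totally real.

\begin{theorem}[Main theorem]
\label{thm:main}
For \(n\in\{4,5,6\}\) and \(m\ge1\), let \(T_n\) and \(P_{n,m}\) be the
noncompact finite-volume Coxeter \(n\)-polytopes constructed in
Section~\ref{sec:polytopes}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The reflection group of \(P_{n,m}\) has adjoint trace field \(K_n\)
  and is not pseudo-arithmetic.
\item For each \(n\), these groups fall into infinitely many
  commensurability classes.
\item The reflection groups of \(T_4\) and \(T_5\) have adjoint trace field
  \(\Q(\sqrt2)\) and are not pseudo-arithmetic.
\end{enumerate}
\end{theorem}

A lattice with trace field \(\Q\) is quasi-arithmetic, so the degree in (iii)
cannot be lowered.

\begin{corollary}[Manifold form]
\label{cor:manifolds}
For each \(n\in\{4,5,6\}\) there are infinitely many pairwise incommensurable
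orientable cusped hyperbolic \(n\)-manifolds that are not pseudo-arithmetic.
\end{corollary}

Outside the class of reflection groups we can prescribe the field within an
infinite family.

\begin{theorem}[Prescribed fields]
\label{thm:fields}
Let \(n\in\{4,5\}\), let \(k\) be \(\Q(\sqrt2)\) or \(\Q(\sqrt5)\), and let
\(K\subset\R\) be a finite multiquadratic extension of \(k\) that is not
totally real.  Then \(K\) is the adjoint trace field of an orientable cusped
hyperbolic \(n\)-manifold.  In particular, the number of complex places of
such trace fields is unbounded.
\end{theorem}

One would like cusped examples in every dimension \(n\ge4\).  We do not
obtain them for any \(n\ge7\), and we do not obtain a complex place for
\(n=6\).  For the class of polytopes used here, the range of dimensions in
Theorem~\ref{thm:main} is optimal.

\begin{proposition}[Dimension bound]
\label{prop:sharp}
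For \(n\ge7\), the reflection group of every garland of truncated simplices
in \(\HH^n\) \textup{(}Definition~\ref{def:garland}\textup{)} is
pseudo-arithmetic.
\end{proposition}

The geometric tools are known.  The simplices we truncate are those whose
diagrams have level at most two in Maxwell's sense \cite{Maxwell}; the
level-two diagrams were enumerated by Maxwell and by Chen--Labb\'e
\cite{ChenLabbe}.  Gluing Coxeter polytopes along orthogonal facets goes back
to Makarov and Ruzmanov, and was used by Vinberg \cite{VinbergHybrids} to
build nonarithmetic reflection groups.  Bogachev--Douba--Raimbault \cite{BDR}
and Guo--Ma--Zang--Zheng \cite{GMZZ} obtained infinitely many
commensurability classes in this way.  Cusp translations appear as a
commensurability test in \cite{GJK}.  Theorem~\ref{thm:fields} uses the
gluing of Gromov and Piatetski-Shapiro \cite{GPS}, whose trace fields were
studied by Mila \cite{Mila}, and the embedding argument of
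Kolpakov--Reid--Slavich \cite{KRS}.  Our contribution is the choice of pieces
and the arithmetic of the resulting lattices.

\subsection{Definitions and conventions}

Throughout, \(n\ge4\).  The space \(\HH^n\) is one sheet of the hyperboloid
\(\ip xx=-1\) in \(\R^{n,1}\).  A \emph{cusped} hyperbolic manifold is
complete, noncompact and of finite volume.  Two lattices are
\emph{commensurable} if, after a conjugation, they share a subgroup of finite
index.

A polytope is given by inequalities \(\ip x{e_i}\le0\), where the \(e_i\) are
its outward unit normals.  We write \(G=(\ip{e_i}{e_j})\) and \(A=2G\).  An
edge labelled \(m\) in a Coxeter diagram stands for the entry
\(-\cos(\pi/m)\) of \(G\), and \([m_1,\ldots,m_r]\) is the path with the
indicated labels.  A subdiagram is called definite or semidefinite when its
Gram matrix is positive definite or positive semidefinite.  The reflection
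group of a Coxeter polytope \(P\) is \(\Gamma(P)\).

For a subfield \(K\subset\R\), a \emph{\(K\)-form} of \(\R^{n,1}\) is the
\(K\)-span of a basis whose inner products lie in \(K\).

\subsection{The construction in one paragraph}

A cyclic diagram with labels \(3\) and \(4\), and an odd number of labels
\(4\), has an irrational determinant in \(\Q(\sqrt2)\).  All of its proper
subdiagrams have rational determinants.  For three such cycles, truncating
the simplex gives a finite-volume polytope \(T_n\) with two parallel facets.
In the upper half-space model these facets bound a strip, and the square of
its suitably normalized width \(\tau\) is a ratio of two of those
determinants.  Hence \(\tau\) is a nested square root.  We stack \(m\) copies
of \(T_n\) and add one more truncated simplex, of width \(\frac12\).  The
added piece forces \(\tau\) itself into the trace field, and the total width
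\(m\tau+\frac12\) distinguishes the cusps.

\subsection{What is proved and what is cited}

The polytopes are constructed directly, and all calculations can be done by
hand.  The cited theorems are stated as Inputs E1--E6 in
Section~\ref{sec:inputs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Truncated simplices}

Call a basis \(e_0,\ldots,e_n\) of unit vectors in \(\R^{n,1}\)
\emph{truncatable} if its Gram matrix \(G\) comes from a connected Coxeter
diagram in which every subdiagram with \(n-1\) nodes is semidefinite.  Define
the dual vectors \(x_i\) by \(\ip{x_i}{e_j}=-\delta_{ij}\).  Then
\(\ip{x_i}{x_j}=(G^{-1})_{ij}\).  If \(G_{(i)}\) denotes \(G\) without row and
column \(i\), then
\begin{equation}
 \ip{x_i}{x_i}=\frac{\det G_{(i)}}{\det G},\qquad \det G<0.
\label{eq:dual-norm}
\end{equation}
Let \(I\) be the set of indices \(i\) for which \(x_i\) is spacelike.  For
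\(i\in I\), put \(\hat x_i=x_i/\sqrt{\ip{x_i}{x_i}}\).  The next lemma is
essentially Maxwell's \cite{Maxwell}.

\begin{lemma}[Truncation]
\label{lem:truncation}
For a truncatable basis, the cone
\[
 C=\{x:\ip x{e_j}\le0\text{ for all }j,\ \ip x{x_i}\le0\text{ for }i\in I\}
\]
lies in one half of the cone \(\{\ip xx\le0\}\).  It cuts out of the
corresponding sheet a finite-volume Coxeter polytope with normals \(e_j\) and
\(\hat x_i\).  The facet with normal \(\hat x_i\) is
\begin{equation}
 F_i=\{x\in\HH^n\cap x_i^\perp:\ip x{e_j}\le0\text{ for }j\ne i\},
\label{eq:facet}
\end{equation}
and it is orthogonal to every other facet that it meets in \(\HH^n\).
\end{lemma}

\begin{proof}
For \(i\ne j\), expanding the cofactor gives
\[
 (\det G)(G^{-1})_{ij}
 =\sum_p\Bigl(\prod_{ab\in p}(-G_{ab})\Bigr)\det G^{p}.
\]
Here \(p\) runs over the simple paths from \(i\) to \(j\), and \(G^p\) is the
principal submatrix on the nodes outside \(p\).  There are at most \(n-1\)
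such nodes, so every term is nonnegative.  Thus \(\ip{x_i}{x_j}\le0\).

Let \(i,j\in I\) be distinct.  The orthogonal complement of the plane spanned
by \(x_i,x_j\) is spanned by \(n-1\) basis vectors and is semidefinite.  The
plane is therefore not positive definite, and
\(\ip{\hat x_i}{\hat x_j}\le-1\).  Next,
\[
 1=\sum_jG_{ij}(G^{-1})_{ji}\ge(G^{-1})_{ii}=\ip{x_i}{x_i},
\]
so \(\ip{\hat x_i}{e_i}\le-1\).  Finally, \(\hat x_i\) is orthogonal to
\(e_j\) for \(j\ne i\).  By Input~E1, these vectors are the normals of a
Coxeter polytope.  The hyperplane \(\HH^n\cap x_i^\perp\) meets no other facet
hyperplane except the \(e_j^\perp\) with \(j\ne i\).  This gives
\eqref{eq:facet} and the orthogonality.

Any \(x\in C\) is a sum \(\sum c_ix_i\) with \(c_i\ge0\).  The inequality
\(\ip x{x_i}\le0\) holds for \(i\in I\) by definition.  It holds for
\(i\notin I\) because then \(\ip{x_j}{x_i}\le0\) for every \(j\).  Hence
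\(\ip xx=\sum c_i\ip x{x_i}\le0\).  As \(C\) is convex and contains no line,
it lies in one half of \(\{\ip xx\le0\}\).  In the projective model the
polytope is thus the convex hull of finitely many ordinary or ideal points,
so it has finite volume.
\end{proof}

We call this polytope a \emph{truncated simplex}, and the \(F_i\) its
\emph{truncation facets}.

\subsection{Garlands}

\begin{lemma}[Gluing]
\label{lem:gluing}
Let \(P,P'\) be finite-volume Coxeter polytopes lying on opposite sides of a
common facet \(F\).  Suppose that in each of them \(F\) is orthogonal to all
other facets that it meets in \(\HH^n\).  Then \(P\cup P'\) is a
finite-volume Coxeter polytope.  Its normals are those of \(P\) and \(P'\),
apart from the two normals of \(F\).
\end{lemma}

\begin{proof}
The facets of \(P\) and \(P'\) adjacent to a given facet of \(F\) lie in one
hyperplane, orthogonal to \(F\).  So the union is locally convex, hence
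convex.  Each of its dihedral angles is a dihedral angle of \(P\) or of
\(P'\).
\end{proof}

\begin{definition}
\label{def:garland}
A \emph{garland of truncated simplices} is a polytope obtained by
successively gluing finitely many truncated simplices along truncation
facets, as in Lemma~\ref{lem:gluing}.
\end{definition}

\section{Trace fields and pseudo-arithmeticity of cusped lattices}
\label{sec:trace-fields}

\subsection{Trace fields and ambient groups}

The adjoint trace field of a lattice \(\Gamma\) is
\(k(\Gamma)=\Q(\tr\Ad\gamma:\gamma\in\Gamma)\).  The lattice lies in the group
of rational points of a unique \(k(\Gamma)\)-form of its Zariski closure,
called its \emph{ambient group}.  For a finite-volume Coxeter polytope \(P\),
the field \(k(\Gamma(P))\) is generated by the cyclic products
\(A_{i_0i_1}A_{i_1i_2}\cdots A_{i_li_0}\) (Input~E2).

\begin{lemma}
\label{lem:upper-bound}
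Let \(P\) be a finite-volume Coxeter polytope, and let \(V\) be a \(K\)-form
of \(\R^{n,1}\) containing a nonzero multiple of every normal of \(P\).  Then
\(k(\Gamma(P))\subset K\).  If equality holds, the ambient group is the
projective orthogonal group of \(V\).
\end{lemma}

\begin{proof}
The reflection in a vector of \(V\) preserves \(V\), so
\(\Gamma(P)\subset\mathrm O(V)\) and all adjoint traces lie in \(K\).  The
last assertion is the uniqueness of the ambient group.
\end{proof}

\subsection{The obstruction}

A group \(\mathbf H\) over a totally real field \(k\subset\R\) is
\emph{admissible} if it is locally isomorphic to \(\PO(n,1)\) at the identity
embedding and compact at all the others.  A lattice \(\Gamma\) is
\emph{pseudo-arithmetic} if its ambient group is \(\mathbf H_K\), where
\(\mathbf H\) is admissible over \(k\) and \(K=k(\Gamma)\) is a totally real
multiquadratic extension of \(k\), possibly trivial
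\cite[Section~1.4]{EmeryMila}.  A cusp makes this condition much stronger
than total reality.

\begin{proposition}[Cusp obstruction]
\label{prop:obstruction}
Let \(\Gamma<\PO(n,1)\) be a pseudo-arithmetic lattice that is not cocompact.
Then \(k(\Gamma)\) is a multiquadratic extension of \(\Q\), and the ambient
group has real rank one at every real place.
\end{proposition}

\begin{proof}
Write the ambient group as \(\mathbf H_K\), with \(\mathbf H\) admissible
over \(k\).  Suppose that \(k\) has a nonidentity embedding \(\sigma\).  Since
\(K\) is totally real, \(\sigma\) extends to an embedding \(K\to\R\), which
maps \(\mathbf H(K)\) into the compact group \(\mathbf H^\sigma(\R)\).  A
non-cocompact lattice contains a nontrivial unipotent element, and its image
is again nontrivial and unipotent.  A compact linear group has no such
element.  Hence \(k=\Q\), which gives both assertions.
\end{proof}

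\section{The three cyclic diagrams and their polytopes}
\label{sec:polytopes}

\subsection{The diagrams and their determinants}

Fix \(n\in\{4,5,6\}\).  Consider a cycle with nodes \(0,1,\ldots,n\), in which
the edge from \(i\) to \(i+1\) (modulo \(n+1\)) has the label \(m_i\) given in
Table~\ref{tab:cycles}.  In each case the nodes \(1,\ldots,n-1\) form a
connected parabolic diagram.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}c l c l l@{}}
\toprule
\(n\) & \((m_0,\ldots,m_n)\) & nodes \(1,\ldots,n-1\)
      & \(D_1,\ldots,D_{n+1}\) & \(\det A\)\\
\midrule
\(4\) & \((4,4,4,4,4)\) & \(\widetilde C_2\)
      & \(2,2,0,-4,-8\) & \(-8-8\sqrt2\)\\
\(5\) & \((3,4,3,4,3,4)\) & \(\widetilde C_3\)
      & \(2,3,2,1,-2,-5\) & \(-5-4\sqrt2\)\\
\(6\) & \((3,3,4,3,3,3,3)\) & \(\widetilde F_4\)
      & \(2,3,4,2,0,-2,-4\) & \(-4-2\sqrt2\)\\
\bottomrule
\end{tabular}
\caption{The three cycles.}
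\label{tab:cycles}
\end{table}

Put \(w_i=2\cos(\pi/m_i)\in\{1,\sqrt2\}\).  Let \(D_j\) be the determinant of
the doubled Gram matrix of the path \([m_0,\ldots,m_{j-2}]\), which has \(j\)
nodes.  Then
\[
 D_0=1,\qquad D_1=2,\qquad D_{j+1}=2D_j-w_{j-1}^2D_{j-1}.
\]
If \(D'\) is the determinant for the nodes \(1,\ldots,n-1\), expansion over
permutations gives
\begin{equation}
 \det A=D_{n+1}-w_n^2D'-2w_0w_1\cdots w_n.
\label{eq:cycle-det}
\end{equation}
Here \(D'=0\), and the last two columns of the table follow.

Up to reversal, the paths with \(n-1\) nodes inside the cycle are
\begin{equation}
\begin{aligned}
 n=4:&\quad [4,4]=\widetilde C_2;\\
 n=5:&\quad [4,3,4]=\widetilde C_3,\quad [3,4,3]=F_4;\\
 n=6:&\quad [3,4,3,3]=\widetilde F_4,\quad [4,3,3,3]=B_5,\quad
            [3,3,3,3]=A_5.
\end{aligned}
\label{eq:paths}
\end{equation}
These are semidefinite, so every subdiagram with \(n-1\) nodes is
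semidefinite.  One such subdiagram is definite, namely \(B_2\sqcup A_1\),
\(F_4\) or \(A_5\).  Thus \(A\) has at least \(n-1\) positive eigenvalues.
Since \(\det A<0\), its signature is \((n,1)\).

The cycle is therefore the diagram of a truncatable basis \(e_0,\ldots,e_n\).
We let \(T_n\) be its truncated simplex and \(\HH^n\) the sheet containing it.
The span \(V\) of the \(e_i\) over \(\Q(\sqrt2)\) is a \(\Q(\sqrt2)\)-form,
and it contains the dual vectors \(x_i\).

\subsection{Two parallel facets}

The parabolic subdiagram provides a null vector
\[
 \xi=c_1e_1+\cdots+c_{n-1}e_{n-1}\in V,\qquad c_i>0,
\]
orthogonal to \(e_1,\ldots,e_{n-1}\).  Its products with \(e_0\) and \(e_n\)
are negative, and we scale it so that \(\ip\xi{e_n}=-1\).  Its product with
each \(x_i\) is \(-c_i\) or zero.  Hence \(\xi\) lies in the cone over
\(T_n\), and \(T_n\) is noncompact.

By \eqref{eq:dual-norm} and \(D_n<0\), the vector \(x_n\) is spacelike.  Define
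\(\tau>0\) by \(\tau^{-2}=\ip{x_n}{x_n}\).  Then
\begin{equation}
 \tau^2=\frac{\det A}{2D_n}=
 \begin{cases}
  1+\sqrt2,&n=4,\\
  (5+4\sqrt2)/4,&n=5,\\
  (2+\sqrt2)/2,&n=6.
 \end{cases}
\label{eq:tau}
\end{equation}
In the dual basis, \(\xi=x_n+\lambda x_0\) with \(\lambda=-\ip\xi{e_0}>0\).
As \(\xi\) is orthogonal to \(x_0\) and \(x_n\),
\[
 0=\ip\xi{x_n-\lambda x_0}=\ip{x_n}{x_n}-\lambda^2\ip{x_0}{x_0}.
\]
So \(x_0\) is spacelike too.  Writing \(u=\hat x_0\), we obtain
\begin{equation}
 u=\tau(\xi-x_n)\in\tau V,\qquad \hat x_n=\tau\xi-u.
\label{eq:parallel}
\end{equation}
The unit vector \(u\) is orthogonal to \(\xi\) and to \(e_1,\ldots,e_n\).

\subsection{The garlands}

For \(j\ge0\), put
\[
 u_j=j\tau\xi-u.
\]
Then \(\ip{u_i}{u_j}=1\) for all \(i,j\).  By \eqref{eq:parallel}, the
polytope \(T^{(1)}=T_n\) has truncation facets with normals \(-u_0\) and
\(u_1\).  Let \(T^{(j+1)}\) be the image of \(T^{(j)}\) under the reflection
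in \(u_j\).  This reflection sends \(-u_{j-1}\) to
\(2u_j-u_{j-1}=u_{j+1}\).  Hence \(T^{(j)}\) has truncation facets with
normals \(-u_{j-1}\) and \(u_j\).

To define the last piece, put
\[
 f=u+\tfrac12\xi.
\]
This is a unit vector orthogonal to \(e_1,\ldots,e_{n-1}\), and
\(\ip f{e_n}=-\frac12\).  Since \(\ip fu=1\), the vectors
\(e_1,\ldots,e_n,f\) form a basis.  For \(n=4,5,6\) its diagram is,
respectively,
\[
 [4,4,4,3],\qquad [4,3,4,3,3],\qquad [3,4,3,3,3,3].
\]
Its subpaths with \(n-1\) nodes occur in \eqref{eq:paths} or are of type
\(B_{n-1}\).  So the basis is truncatable.  Let \(R_n\) be its truncated
simplex.  The cone over \(R_n\) contains \(\xi\), for the same reason as
before, so \(R_n\) lies in the same sheet as \(T_n\).

The vector dual to \(f\) is \(-u\).  By \eqref{eq:facet}, the corresponding
truncation facet of \(R_n\) equals the facet \(F_0\) of \(T_n\), and the two
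polytopes lie on opposite sides of it.  By Lemma~\ref{lem:gluing},
\[
 P_{n,m}=R_n\cup T^{(1)}\cup\cdots\cup T^{(m)}
\]
is a noncompact finite-volume Coxeter polytope.  Its normals include
\(e_0,\ldots,e_n\), \(f\) and \(u_m\).

\section{The trace field and the cusp}
\label{sec:invariants}

\subsection{One cyclic product}

\begin{lemma}
\label{lem:quartic}
The field \(\Q(\tau)\) equals \(K_n\).  It has degree four and is not a
multiquadratic extension of \(\Q\).
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, \(\Q(\tau)\) contains \(\sqrt2\) and equals \(K_n\).  The
norm of \(\tau^2\) from \(\Q(\sqrt2)\) to \(\Q\) is \(-1\), \(-7/16\) or
\(1/2\).  None of these is a rational square, so \(\tau\notin\Q(\sqrt2)\).

For \(n=4,5\), the conjugate of \(\tau^2\) is negative.  Thus the real field
\(K_n\) has a complex place and is not Galois over \(\Q\).  The field
\(K_6=\Q(\cos(\pi/8))\) has Galois group \((\Z/16\Z)^\times/\{\pm1\}\), which
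is cyclic of order four.
\end{proof}

\begin{lemma}
\label{lem:trace-field}
The adjoint trace field of \(\Gamma(P_{n,m})\) is \(K_n\).
\end{lemma}

\begin{proof}
The normals \(e_n,f,u_m\) give the cyclic product
\[
 2\ip{e_n}f\cdot2\ip f{u_m}\cdot2\ip{u_m}{e_n}
 =(-1)(-2)(-2m\tau)=-4m\tau.
\]
So the trace field contains \(\tau\).

Conversely, let \(V'\) be the \(K_n\)-span of \(V\).  By \eqref{eq:parallel},
it contains \(u\), \(f\) and every \(u_j\).  It is therefore preserved by the
reflections in the \(u_j\), and it contains a nonzero multiple of each normal
of each \(T^{(j)}\).  It also contains the basis \(e_1,\ldots,e_n,f\) and
hence the dual vectors of that basis.  Lemma~\ref{lem:upper-bound} gives the
reverse inclusion.
\end{proof}

\subsection{The shape of the cusp}

The translations in a lattice that fix a given cusp point form a Euclidean
lattice of rank \(n-1\).  Its \(\Q\)-span carries a real-valued quadratic
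form, the squared length.  Call this form, up to \(\Q\)-linear isomorphism
and positive real scaling, the \emph{rational shape} of the cusp.  Passing to
a subgroup of finite index changes neither the cusp points nor their rational
shapes.  A lattice has finitely many orbits of cusp points.  Hence only
finitely many rational shapes occur in one commensurability class.

\begin{lemma}
\label{lem:cusp}
Fix \(n\).  After omitting at most one value of \(m\), the rational shapes of
the groups \(\Gamma(P_{n,m})\) at \(\xi\) are pairwise distinct.
\end{lemma}

\begin{proof}
On the horosphere \(\ip x\xi=-1\), the function \(\ip xu\) is a Euclidean
coordinate with unit gradient.  The hyperplanes \(f^\perp\) and \(u_m^\perp\)
meet the horosphere where this coordinate equals \(\frac12\) and \(-m\tau\).
The product of the two reflections is thus a translation of length
\[
 L_m=1+2m\tau.
\]
The reflections in \(e_1,\ldots,e_{n-1}\) generate an irreducible affine Weyl
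group, independent of \(m\), which acts in the orthogonal directions.  Its
translations form a lattice of rank \(n-2\) with squared length
\(\ell^2q(z)\), where \(\ell>0\) and \(q\) is a positive definite rational
form.  The rational shape is therefore represented by
\[
 Q_m(z,y)=\ell^2q(z)+L_m^2y^2,\qquad (z,y)\in\Q^{n-2}\oplus\Q.
\]

We have \(L_m^2=1+4m\tau+4m^2\tau^2\), and \(1,\tau,\tau^2\) are linearly
independent over \(\Q\).  Hence
\begin{equation}
 L_m^2/L_{m'}^2\in\Q\quad\Longrightarrow\quad m=m'.
\label{eq:widths}
\end{equation}
In particular \(L_m^2/\ell^2\) is rational for at most one \(m\), which we
omit.

Suppose that \(Q_{m'}\circ g=cQ_m\), with \(g\in\mathrm{GL}_{n-1}(\Q)\) and
\(c>0\).  Composing \(cQ_m\), or \(Q_{m'}\), with all \(\Q\)-linear maps
\(\R\to\Q\) produces exactly the space \(\Q q+\Q y^2\).  So \(g\) preserves
this space.  Its nonzero degenerate members are the multiples of \(y^2\), of
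rank one, and the multiples of \(q\), of rank \(n-2\ge2\).  Thus
\(q\circ g=\alpha q\) and \(y^2\circ g=\beta y^2\) with
\(\alpha,\beta\in\Q^\times\).  Comparing coefficients gives \(c=\alpha\) and
\(\beta L_{m'}^2=\alpha L_m^2\).  By \eqref{eq:widths}, \(m=m'\).
\end{proof}

\section{Proofs of the main theorem and its corollary}
\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The lattice \(\Gamma(P_{n,m})\) is not cocompact.  Its trace field is
\(K_n\) by Lemma~\ref{lem:trace-field}, and \(K_n\) is not multiquadratic over
\(\Q\) by Lemma~\ref{lem:quartic}.  By Proposition~\ref{prop:obstruction},
the lattice is not pseudo-arithmetic.

(ii) By Lemma~\ref{lem:cusp}, a commensurability class contains
\(\Gamma(P_{n,m})\) for only finitely many \(m\).

(iii) Let \(n\in\{4,5\}\).  The cyclic product around the whole cycle is, up
to sign, an odd power of \(\sqrt2\).  By Lemma~\ref{lem:upper-bound}, the
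trace field of \(\Gamma(T_n)\) is \(\Q(\sqrt2)\), and the ambient group is the
projective orthogonal group of \(V\).

Let \(A^\sigma\) be obtained from \(A\) by \(\sqrt2\mapsto-\sqrt2\).  Every
proper subdiagram is a union of paths, so every proper principal minor of
\(A\) is rational and is unchanged.  Thus \(A^\sigma\) has a positive definite
principal block of size \(n-1\) and a negative principal minor \(D_n\).  Its
determinant, \(8\sqrt2-8\) or \(4\sqrt2-5\), is positive.  Its signature is
therefore \((n-1,2)\), and the ambient group has real rank two at this place.
Since \(T_n\) is noncompact, Proposition~\ref{prop:obstruction} shows that
\(\Gamma(T_n)\) is not pseudo-arithmetic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifolds}]
By Input~E3, each \(\Gamma(P_{n,m})\) has a torsion-free
orientation-preserving subgroup of finite index.  The quotient of \(\HH^n\) by
this subgroup is an orientable cusped manifold.  Its trace field is still
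\(K_n\), so it is not pseudo-arithmetic.  By Theorem~\ref{thm:main}(ii), these
manifolds represent infinitely many commensurability classes.
\end{proof}

\section{Cusped manifolds with prescribed trace field}
\label{sec:fields}

In this section \(n\in\{4,5\}\), the field \(k\) is \(\Q(\sqrt2)\) or
\(\Q(\sqrt5)\), and \(\sigma\) is the nonidentity embedding of \(k\).

\subsection{A cusped piece with a compact arithmetic facet}

Define a diagram \(\Delta\) with \(n\) nodes as follows.  For
\(k=\Q(\sqrt5)\), it is \([5,3,4]\) or \([5,3,3,4]\).  For \(k=\Q(\sqrt2)\),
it is the cycle with one label \(4\) and all other labels \(3\).  These are
Lann\'er diagrams: they have signature \((n-1,1)\), their proper subdiagrams
are definite, and they describe compact simplices in \(\HH^{n-1}\).

In the first case put \(\psi=(3+\sqrt5)/2\).  The leading principal minors of
the doubled Gram matrix \(A_\Delta\) are
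\[
 2,\ 4-\psi,\ 6-2\psi,\ 4-2\psi
 \qquad\text{or}\qquad
 2,\ 4-\psi,\ 6-2\psi,\ 8-3\psi,\ 4-2\psi.
\]
In the second case, let the label \(4\) join the first and last nodes.  By
the formula \eqref{eq:cycle-det}, applied to this cycle, the minors are
\(2,3,\ldots,n\) and \(3-n-2\sqrt2\).  In both cases all the minors become
positive after applying \(\sigma\).

Join a new node, by an edge labelled \(3\), to a node \(j\) of \(\Delta\) that
has degree two and lies on the edge labelled \(4\).  The new determinant is
\(2\det A_\Delta-\det A_{\Delta\setminus j}<0\), so the signature is
\((n,1)\).  The connected subdiagrams with \(n-1\) nodes are among
\(A_3,B_3,H_3\) for \(n=4\), and among \(A_4,B_4,F_4,H_4,\widetilde B_3\) for
\(n=5\).  Lemma~\ref{lem:truncation} gives a truncated simplex \(S\).  It has
a compact truncation facet \(F\) with diagram \(\Delta\).  The node \(j\) and
its three neighbours form \(\widetilde B_3\), so \(S\) is noncompact.

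If \(k=\Q(\sqrt5)\), multiply the normal belonging to the last node of
\(\Delta\) by \(\sqrt2\).  In both cases the \(n+1\) normals now span a
\(k\)-form \(U\) preserved by \(\Gamma(S)\).  The \(n\) normals of \(\Delta\)
span a subspace \(U_0\subset U\) and a free \(\cO_k\)-module
\(\mathcal L\subset U_0\).  The group \(W_\Delta\) generated by their
reflections preserves \(\mathcal L\).  By the minors above, \(U_0\) is
positive definite at \(\sigma\).

Write \(U=U_0\oplus kx\), where \(x\) is an outward normal vector of \(F\),
and put \(a=\ip xx\).  Then
\begin{equation}
 a>0,\qquad \sigma(a)<0.
\label{eq:mixed}
\end{equation}
Indeed, if \(\sigma(a)>0\) then \(U\) is definite at \(\sigma\).  That is
impossible, because \(\Gamma(S)\) contains a nontrivial unipotent element.

\subsection{Attaching arithmetic pieces}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Write \(K=k(\sqrt{d_1},\ldots,\sqrt{d_t})\) with positive \(d_i\in k\).  As
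\(K\) is not totally real, some \(\sigma(d_i)\) is negative.  Multiplying the
other generators by this one where necessary, we may assume
\(\sigma(d_i)<0\) for all \(i\).  Put \(y_i=\sqrt{d_i}\,x\).  By
\eqref{eq:mixed}, \(\ip{y_i}{y_i}=d_ia\) is totally positive.  So the
\(k\)-form \(U_i=U_0\oplus ky_i\) is definite at \(\sigma\).  The forms
\(U,U_1,\ldots,U_t\) all have the same \(K\)-span \(U_K\).

\emph{The cusped piece.}  Let \(H=\HH^n\cap x^\perp\).  Let \(W\) be generated
by the reflections in the facets of \(S\) other than \(F\).  Since \(F\) is
orthogonal to the facets it meets, \(\Omega=W\cdot S\) is a convex set bounded
by the pairwise disjoint \(W\)-translates of \(H\).  The hyperplane \(H\) is
tiled by the \(W_\Delta\)-translates of \(F\), so its stabilizer in \(W\) is
\(W_\Delta\).

The group \(W\) is infinite and acts irreducibly, so the orbit \(Wx\) is
infinite.  Choose \(g_1,\ldots,g_t\in W\) such that the vectors \(g_ix\) are
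distinct.  In a basis of \(\mathcal L\oplus\cO_kx\), the finitely generated
group \(W\) has entries in \(\cO_k[1/D]\) for some integer \(D\).  Choose an
odd prime \(p\nmid D\) such that the \(g_ix\) remain distinct modulo \(p\).
Let \(W'\) be the kernel of reduction modulo \(p\).  It is normal, of finite
index, and torsion-free by Input~E3.

Then \(X=W'\backslash\Omega\) is a noncompact finite-volume manifold with
totally geodesic boundary.  Since \(W_\Delta\) fixes \(x\), the hyperplanes
\(g_iH\) project to distinct boundary components.  The map \(g_i\) identifies
the \(i\)-th of these with the closed manifold
\[
 \Sigma=\Lambda\backslash H,\qquad \Lambda=W'\cap W_\Delta.
\]

\emph{The arithmetic pieces.}  Let \(\Lambda_i\) be the group of isometries of
\(\HH^n\) that preserve \(\mathcal L\oplus\cO_ky_i\) and act trivially on it
modulo \(p\).  By Inputs~E3 and~E4 it is a torsion-free cocompact lattice, and
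it contains \(\Lambda\).  By Input~E5, the immersion
\(\Sigma\to\Lambda_i\backslash\HH^n\) lifts to an embedding in a finite cover.
The embedding is two-sided, since \(\Lambda\) fixes \(x\).  Cut the cover
along \(\Sigma\), and let \(N_i\) be the component adjacent to \(\Sigma\) on
the side towards which \(x\) points.

Glue that boundary copy of \(\Sigma\) in \(N_i\) to the \(i\)-th boundary
component of \(X\) by \(g_i\).  If any boundary remains, take the double along
it.  We obtain a cusped manifold \(M=\Gamma\backslash\HH^n\).  The holonomy
groups of the pieces, the gluing maps and the reflections in boundary
hyperplanes all preserve \(U_K\).  Hence \(\Gamma\subset\mathrm O(U_K)\) and
\(k(\Gamma)\subset K\).

\emph{The trace field.}  The adjoint traces of elements of \(\Lambda\) lie in
\(k\).  They are unbounded, whereas their \(\sigma\)-conjugates are bounded
because \(U_0\) is definite at \(\sigma\).  So one of them is irrational, and
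\(k\subset k(\Gamma)\).

Let \(\theta\in\Gal(K/k(\Gamma))\) act on matrices written in a basis of
\(U\).  It fixes every element of \(W\).  For each \(i\), the group
\(g_i^{-1}\Gamma g_i\) contains both \(W'\) and
\(\pi_1(N_i)\subset\Lambda_i\).  Therefore
\[
 \tr\bigl(\Ad(w)\Ad(\theta\delta)\bigr)=\tr\bigl(\Ad(w)\Ad(\delta)\bigr)
 \qquad(w\in W',\ \delta\in\pi_1(N_i)).
\]
By Input~E6, the Zariski closure of \(W'\) contains the special orthogonal
group, whose adjoint representation is absolutely irreducible for \(n\ge4\).
By Burnside's theorem, the operators \(\Ad(w)\) span the full matrix algebra.
It follows that \(\Ad(\theta\delta)=\Ad(\delta)\), that is,
\(\theta\delta=\pm\delta\).

Suppose that \(\theta(\sqrt{d_i})=-\sqrt{d_i}\).  Then \(\theta\) acts on
\(U_i\) as the reflection \(r\) in \(H\).  Since \(\delta\) preserves \(U_i\),
we get \(\theta\delta=r\delta r\), and so \(\delta r\delta^{-1}=\pm r\).
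Comparing traces excludes the minus sign.  Thus all of \(\pi_1(N_i)\)
preserves \(H\), contrary to Input~E6.  Hence \(\theta\) fixes every
\(\sqrt{d_i}\), and \(k(\Gamma)=K\).  The orientation cover of \(M\) has the
same trace field.

Finally, no embedding of \(K\) extending \(\sigma\) is real.  So \(K\) has
\([K:k]/2\) complex places, and this number can be arbitrarily large.
\end{proof}

\section{Garlands in dimensions above six}
\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We first show that all cyclic products of a truncatable basis are rational
when \(n\ge7\).  Every subdiagram with at most six nodes is then
semidefinite.  Each edge lies in a connected subdiagram with six nodes.  By
the classification of connected elliptic and parabolic diagrams, its label is
\(3\) or \(4\).

An irrational cyclic product would therefore give a cycle with an odd number
of labels \(4\).  A shortest such cycle has no chord.  The only semidefinite
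cycles are those of type \(\widetilde A\), so it has at least seven nodes.  It
then contains, as a subdiagram, a path with six nodes whose middle label is
\(4\).  This is impossible, because the semidefinite paths with six nodes are
\(A_6\), \(B_6\) and \(\widetilde C_5\).

In particular, all principal minors of \(G\) are rational.  Let
\(E\subset\R\) be generated by the square roots of all positive integers.  The
\(E\)-span of a truncatable basis is an \(E\)-form.  By \eqref{eq:dual-norm}
it contains each \(\hat x_i\), so it is also spanned by \(\hat x_i\) and the
\(e_j\) with \(j\ne i\).  Two truncated simplices glued along a truncation
facet thus determine the same \(E\)-form.  By Lemma~\ref{lem:upper-bound}, the
trace field \(K\) of a garland \(P\) lies in \(E\).  It is therefore totally
real and multiquadratic over \(\Q\).

It remains to identify the ambient group.  Let \(e_0,\ldots,e_n\) be the basis
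of one piece; these are normals of \(P\).  For each walk
\(0,i_1,\ldots,i_l\) among the facets of \(P\), including the trivial walk,
form the vector
\[
 A_{0i_1}A_{i_1i_2}\cdots A_{i_{l-1}i_l}\,e_{i_l}.
\]
The inner product of two such vectors is half a cyclic product, so it lies in
\(K\).  The walks within \(\{0,\ldots,n\}\) give vectors with rational inner
products, which span a \(\Q\)-form \(V_\Q\).  Every other vector of this kind
has inner products in \(K\) with \(V_\Q\), so it lies in the \(K\)-span of
\(V_\Q\).  The diagram of \(P\) is connected, so a nonzero multiple of every
normal occurs.  By Lemma~\ref{lem:upper-bound}, the ambient group is the
extension to \(K\) of the projective orthogonal group of \(V_\Q\).  That group
is admissible over \(\Q\).
\end{proof}

\section{External inputs}
\label{sec:inputs}

Besides the classical lists of elliptic, parabolic and Lann\'er diagrams
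\cite{VinbergReflections}, we used the following results.

\begin{description}[style=nextline]
\item[E1: Realization of Gram matrices.]
Finitely many unit vectors that span \(\R^{n,1}\), have pairwise nonpositive
inner products and have an indecomposable Gram matrix are the outward normals
of a convex polytope in one sheet of the hyperboloid.  If each inner product
is at most \(-1\) or equals \(-\cos(\pi/m)\) for an integer \(m\ge2\), the
reflections generate a discrete group with this polytope as a fundamental
domain \cite{VinbergReflections}.

\item[E2: Trace fields and ambient groups.]
A lattice lies in the rational points of a unique form of its Zariski closure
over its adjoint trace field.  The field and the identity component of this
group are commensurability invariants.  For a finite-volume Coxeter polytope,
the field is generated by the cyclic products of \(A\).  See
\cite{VinbergRings} and \cite[Sections~1.2 and~4]{EmeryMila}.

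\item[E3: Torsion-free subgroups.]
Finitely generated linear groups in characteristic zero are virtually
torsion-free \cite{Selberg}.  If \(p\) is an odd prime not dividing \(D\), the
kernel of reduction modulo \(p\) on \(\mathrm{GL}_N(\cO_k[1/D])\) is
torsion-free.  This is Minkowski's lemma after restriction of scalars.

\item[E4: Arithmetic lattices.]
Let \(k\ne\Q\) be totally real.  If a \(k\)-form of \(\R^{n,1}\) is definite
at every nonidentity embedding, then the stabilizer of a full
\(\cO_k\)-lattice in it is a cocompact lattice \cite{BHC}.

\item[E5: Separability.]
In a lattice as in E4, every geometrically finite subgroup is an intersection
of subgroups of finite index \cite{BHW}.  By Scott's criterion \cite{Scott},
if the lattice is torsion-free, then every totally geodesic immersion of a
closed connected manifold into the quotient lifts to an embedding in a finite
cover.

\item[E6: Zariski density.]
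For a complete finite-volume hyperbolic \(n\)-manifold with nonempty compact
totally geodesic boundary, the Zariski closure of the holonomy group contains
the special orthogonal group \cite[1.7.B]{GPS}.
\end{description}

\end{document}
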